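\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathscr{#1}}
\newcommand{\mso}{\ensuremath{\mathrm{MSO}}}
\newcommand{\hucw}{\ensuremath{\mathsf{HUCW}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rw}{\operatorname{rwd}}

\begin{document}

\title{\textbf{Minimal Hereditary Classes of Unbounded Clique-Width Need Not Be Grid-Like}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known minimal hereditary classes of unbounded clique-width are all generated by grid-like patterns. We show that every graph belongs to a minimal class that contains no large pattern at all, and that one such class consists of permutation graphs. This answers a question of Duron, M\"ahlmann and Toru\'nczyk in the negative. We also show that a hereditary class has bounded clique-width if, and only if, it is properly contained in a minimal class, and that there are well-quasi-ordered minimal classes of unbounded twin-width and superexponential speed. On the positive side, every minimal class is monadically dependent and $\chi$-bounded.
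\end{abstract}

\section{Introduction}

Large treewidth always has the same cause, namely a large grid minor. For clique-width the natural containment relation is that of being an induced subgraph, and one would like to know what takes the place of grids. The question matters to logic as well as to graph theory. Seese~\cite{Seese} conjectured, in effect, that monadic second-order logic ($\mso$) is undecidable on every class of graphs of unbounded clique-width, and the standard way to prove undecidability is to find grids.

Any answer has to account for the \emph{minimal} classes: the hereditary classes of unbounded clique-width all of whose proper hereditary subclasses have bounded clique-width. Lozin~\cite{Lozin} showed that the bipartite permutation graphs and the unit interval graphs are minimal. They were followed by the bichain graphs and the split permutation graphs~\cite{ABLS}, the classes defined by infinite words~\cite{CFKLZ,BC22}, the power graphs~\cite{LRZ,DS} and the general framework of Brignall and Cocks~\cite{BC23}. Dawar and Sankaran~\cite{DS} proposed to approach Seese's conjecture through minimal classes and antichains. They interpreted grids in all the minimal classes then known, and they identified the lack of a classification as the obstacle to going further.

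The examples suggest what a classification ought to say. To our knowledge, each of them is generated by \emph{patterns}. These are graphs drawn on a rectangular array, in which consecutive layers are joined by a matching, the complement of a matching or a half graph, and other pairs of layers are joined completely or not at all. Duron, M\"ahlmann and Toru\'nczyk~\cite{DuMT} use patterns to prove that hereditary classes that are well-quasi-ordered with two labels have bounded clique-width. They ask whether every class of unbounded clique-width contains arbitrarily large patterns~\cite[Question~1.5]{DuMT}. Brignall~\cite{Brignall} refuted a stronger statement, by showing that a class without large patterns need not be well-quasi-ordered with two labels. The known examples also suggest that a minimal class has only very simple proper subclasses. In particular, many are known to be minimal for unbounded \emph{linear} clique-width as well~\cite{AKLZ,BC23,BOV}.

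We show that both expectations are wrong, and we establish properties that minimal classes do share.
\begin{enumerate}
\item Our main result is that every graph belongs to a minimal class that contains no large pattern (Theorem~\ref{thm:main} in Section~\ref{sec:staggered}). Thus the question from~\cite{DuMT} has a negative answer, even for minimal classes of permutation graphs.
\item Every class of bounded clique-width is contained in a minimal class (Corollary~\ref{cor:universal} in Section~\ref{sec:grid}). In particular, a minimal class need not be minimal for linear clique-width.
\item There are well-quasi-ordered minimal classes of superexponential speed and unbounded twin-width. Moreover, for every countable family of monadically dependent classes, some minimal class is contained in no member of the family (Theorem~\ref{thm:wild}).
\item Every minimal class is monadically dependent and $\chi$-bounded (Theorem~\ref{thm:common} in Section~\ref{sec:common}). For the second property we show that a hereditary class is $\chi$-bounded as soon as its $6$-colourable members have bounded clique-width. This strengthens the theorem of Dvo\v{r}\'ak and Kr\'al'~\cite{DK} that classes of bounded clique-width are $\chi$-bounded.
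\end{enumerate}
We do not give a classification, and we do not address Seese's conjecture itself.

Several earlier constructions are related to ours. The classes of Section~\ref{sec:grid} generalize the power graphs of Lozin, Razgon and Zamaraev~\cite{LRZ}. Graphs built from a path and a word over an infinite alphabet have also been studied by Cocks~\cite{Cocks}. The classes of Section~\ref{sec:staggered} use two shifted systems of nested intervals, a device familiar in harmonic analysis as the one-third trick. Their width is accumulated over many scales, as it is in the layered wheels of Sintiari and Trotignon~\cite{ST}. For treewidth, Alecu et al.~\cite{ABBT} show that for every graph $H$ there is a hereditary class of unbounded treewidth whose $H$-free members have bounded treewidth. In a minimal class, every member plays the corresponding role for clique-width.

\section{Preliminaries}\label{sec:prelims}

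Graphs are simple and undirected, and they are finite unless stated otherwise. We write $[n]$ for $\{1,\ldots,n\}$. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. Following~\cite{DS}, we call a hereditary class of unbounded clique-width an $\hucw$ class. It is \emph{minimal} if no proper subclass is $\hucw$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A class is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number. Its \emph{speed} is the function that counts its $n$-vertex members up to isomorphism.

We handle clique-width through rank-width. For disjoint sets $X,Y$ of vertices of $G$, let $\rk(X,Y)$ be the rank, over the two-element field, of the submatrix of the adjacency matrix with rows $X$ and columns $Y$. The \emph{cut-rank} of $X$ is $\rk(X,V(G)\setminus X)$. A \emph{splitting} of $G$ divides $V(G)$ into two non-empty sets, divides each of these in turn, and continues until only singletons remain. The \emph{rank-width} $\rw(G)$ is the least $w$ for which there is a splitting all of whose sets have cut-rank at most $w$. A class has bounded clique-width if, and only if, it has bounded rank-width~\cite{OS}. Our lower bounds use the following standard fact.

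\begin{lemma}\label{lem:balanced}
Let $\rw(G)\le w$ and let $S$ be a set of at least two vertices. There is a partition $(X,Y)$ of $V(G)$ with $\rk(X,Y)\le w$ such that both $X$ and $Y$ contain at least $|S|/3$ elements of $S$.
\end{lemma}
\begin{proof}
Descend in an optimal splitting, always moving to a part that has at least half of the remaining elements of $S$. Let $X$ be the first set reached that has at most $2|S|/3$ of them.
\end{proof}

A class is \emph{well-quasi-ordered} (WQO) if in every infinite sequence of its members some graph embeds, as an induced subgraph, in a later one. It is \emph{$2$-WQO} if this remains true when each vertex carries one of two labels and embeddings must preserve labels.

We take the definition of patterns from~\cite{DuMT}, where it is based on~\cite{BC23}. An \emph{$(m,r)$-pattern} is a graph on $[m]\times[r]$, with \emph{rows} $\{i\}\times[r]$ and \emph{layers} $[m]\times\{j\}$, such that:
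\begin{enumerate}[(i),nosep]
\item each layer is a clique or an independent set;
\item between two distinct non-consecutive layers there are either all possible edges or none; and
\item for each $j<r$ there is a relation ${\sim}\in\{=,\ne,\le,\ge,<,>\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ exactly when $i\sim i'$.
\end{enumerate}
Deleting rows from a pattern leaves a pattern, and the rank between consecutive layers of an $(m,r)$-pattern is at least $m-1$. A hereditary class is \emph{pattern-free} if, for some $m$ and $r$, it contains no $(m,r)$-pattern.

\begin{proposition}[{\cite[Lemma~3.3]{DuMT}}]\label{prop:2wqo}
Every hereditary $2$-WQO class is pattern-free.
\end{proposition}

A \emph{transduction} takes a bounded number of copies of a structure, colours the elements arbitrarily with a bounded number of colours, and then defines the vertices and edges of a graph by fixed first-order formulas. A class is \emph{monadically dependent} if no transduction produces all graphs from it. Transductions preserve bounded clique-width~\cite{CE}. Of twin-width we need only the following facts. Transductions preserve bounded twin-width, and so classes of bounded twin-width are monadically dependent~\cite{TW1}. The square grids have bounded twin-width, and they can be linearly ordered so that this remains true~\cite{TW1,TW4}. Classes of bounded twin-width have speed $2^{O(n)}$~\cite{TWperm}.

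\section{Properties Common to All Minimal Classes}\label{sec:common}

We begin with the restrictions that minimality does impose.

\begin{theorem}\label{thm:common}
Every minimal $\hucw$ class is monadically dependent and $\chi$-bounded.
\end{theorem}

In both cases we show that a hereditary class without the property has a proper subclass that is $\hucw$.

\subsection{Monadic Dependence}

This part follows readily from a theorem of Dreier, M\"ahlmann and Toru\'nczyk. Let $B$ be a bipartite graph with sides $s_1,\ldots,s_n$ and $t_1,\ldots,t_n$, whose vertices we call roots, and let $r\ge1$. The \emph{star encoding} of $B$ is obtained by replacing each edge by a path with $r$ interior vertices. The \emph{clique encoding} is obtained from the star encoding by making the neighbourhood of each root a clique. The \emph{half-graph encoding} is obtained from the star encoding by also joining $s_i$ to the neighbours of $s_j$, and $t_i$ to the neighbours of $t_j$, whenever $i<j$. A \emph{$k$-flip} of a graph is obtained by partitioning its vertices into at most $k$ sets and complementing the edges within some of the sets and between some pairs of them.

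\begin{theorem}[{\cite[Theorem~1.6]{DrMT}}]\label{thm:crossings}
Let $\cl{C}$ be hereditary and not monadically dependent. Then either $\cl{C}$ contains all permutation graphs, or there are $r$, $k$ and one of the three encodings such that $\cl{C}$ contains a $k$-flip of that encoding of $K_{n,n}$ for every $n$.
\end{theorem}

The first outcome is stated in~\cite{DrMT} for comparability grids, which contain all permutation graphs as induced subgraphs~\cite{GKMW}.

\begin{lemma}\label{lem:dependent}
A hereditary class $\cl{C}$ that is not monadically dependent has a proper subclass that is $\hucw$.
\end{lemma}
\begin{proof}
In the first outcome of Theorem~\ref{thm:crossings}, take the bipartite permutation graphs. In the second, note that the encoding of a spanning subgraph of $K_{n,n}$ is an induced subgraph of the encoding of $K_{n,n}$. Order the square grids of even side so that the ordered graphs have bounded twin-width. For each of them, choose a $k$-flip of its encoding that belongs to $\cl{C}$, and let $\cl{D}$ be the hereditary closure of the chosen graphs. A transduction produces $\cl{D}$ from the ordered grids. So $\cl{D}$ is monadically dependent and $\cl{D}\ne\cl{C}$.

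Conversely, a transduction produces the grids from $\cl{D}$. Colours allow us to undo the flip and to recognize the two kinds of root and the position of each vertex on its path. It remains to find the roots at the ends of a path. This is immediate in the first two encodings. In the half-graph encoding, the correct root on each side is the adjacent root whose neighbourhood is least under inclusion. Hence $\cl{D}$ has unbounded clique-width.
\end{proof}

\subsection{Chromatic Number}

\begin{theorem}\label{thm:six}
For all $t,w\ge1$ there is $c$ such that every $K_t$-free graph $G$ with $\chi(G)>c$ has a $6$-colourable induced subgraph of rank-width at least $w$.
\end{theorem}

The proof uses repeated breadth-first levelling, a standard technique in the study of $\chi$-boundedness~\cite{SS}. Davies~\cite{Davies} uses levelling to find vertex-minors in graphs of large chromatic number. We first need a way of connecting many vertices with few colours.

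\begin{lemma}\label{lem:connect}
For all $t,n$ there is $N$ with the following property. Let $G$ be $K_t$-free, let $D$ induce a connected subgraph, and let $Y$ be a set of $N$ vertices outside $D$, each with a neighbour in $D$. Then some subset of $D\cup Y$ induces a connected $4$-colourable graph and contains at least $n$ elements of $Y$.
\end{lemma}
\begin{proof}
Let $Y=\{y_1,\ldots,y_N\}$, and let $P_1$ consist of the single vertex $z_1=y_1$. For $p>1$, let $P_p$ be a shortest path within $D\cup\{y_p\}$ from $y_p$ to a vertex $z_p$ that has a neighbour in $P_1\cup\cdots\cup P_{p-1}$. We allow $z_p=y_p$. The path $P_p$ is induced and disjoint from the earlier paths, and $z_p$ is its only vertex with a neighbour in them. Define the parent of $p$ to be the least $p'$ such that $z_p$ has a neighbour in $P_{p'}$. This makes $[N]$ a rooted tree.

If $N$ is large, the tree has either a descending path with $n$ nodes or a node with many children. In the first case, let $S$ be the set of nodes of the path. By the definition of parent, $z_p$ and $z_{p'}$ with $p,p'\in S$ can be adjacent only if $p$ and $p'$ are consecutive on the path. In the second case, Ramsey's theorem gives $n$ children $p$ whose vertices $z_p$ are pairwise non-adjacent. Let $S$ consist of these and their parent.

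In both cases $\bigcup_{p\in S}P_p$ induces a connected graph. The vertices $z_p$ induce a bipartite subgraph of it, and the other vertices induce a disjoint union of paths. So four colours suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We use induction on $t$. For $t\le2$ the statement holds vacuously with $c=1$. Let $c'$ be the bound for $t-1$ and $w$. Neighbourhoods in $G$ are $K_{t-1}$-free, so we may assume that each has chromatic number at most $c'$. Let $M$ be sufficiently large in terms of $t$ and $w$, and put $c=2^M M(M+1)(c'+1)$.

Let $C_0=V(G)$. Given $C_{i-1}$, where $i\in[M]$, take a component of $G[C_{i-1}]$ of largest chromatic number and divide it into levels $L_0,L_1,\ldots$ according to the distance from a fixed vertex. Some level $L_d$ has at least half its chromatic number. This exceeds $c'$, so $d\ge2$. Put
\[
C_i=L_d,\qquad N_i=L_{d-1},\qquad D_i=L_0\cup\cdots\cup L_{d-2}.
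\]
The set $D_i$ is connected and has no neighbour in $C_i$. Each vertex of $C_i$ has a neighbour in $N_i$, and each vertex of $N_i$ has one in $D_i$. For $i<j$ we have $D_j\cup N_j\subseteq C_i$. Also $\chi(G[C_M])>M(M+1)(c'+1)$.

For $p=1,\ldots,M$ in turn, choose $x_p\in C_M$ and, for each $i\in[M]$, a neighbour $y_{i,p}\in N_i$ of $x_p$. We take $x_p$ to be distinct from and non-adjacent to all vertices chosen in earlier rounds. This is possible because the closed neighbourhoods of those vertices together have chromatic number at most $M(M+1)(c'+1)$. The chosen vertices are all distinct.

Colour each quadruple $i<j$, $p<p'$ by the graph induced on the tuple $(y_{i,p},y_{i,p'},y_{j,p},y_{j,p'})$. The product Ramsey theorem gives large sets $I,P\subseteq[M]$ of equal size on which the colour is constant. An edge in this constant graph would give a copy of $K_t$ along a row, a column, the diagonal or the antidiagonal of $I\times P$. So $Y=\{y_{i,p}\mid i\in I,\ p\in P\}$ is independent.

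Let $I'\subseteq I$ have $2w$ elements. Apply Lemma~\ref{lem:connect} to $D_i$ for each $i\in I'$ in turn, each time keeping only the indices $p$ whose vertices $y_{i,p}$ have been connected. We obtain a set $P'\subseteq P$ of size $3w$ and connected $4$-colourable sets $T_i\subseteq D_i\cup(N_i\cap Y)$, such that $y_{i,p}\in T_i$ for all $i\in I'$ and $p\in P'$. Let $G'$ be induced by the sets $T_i$ together with $S=\{x_p\mid p\in P'\}$. The sets $S$ and $Y$ are independent, and no edge joins two of the sets $D_i$. So $G'$ is $6$-colourable.

Consider a partition of $V(G')$ with at least $w$ elements of $S$ on each side. By Lemma~\ref{lem:balanced}, it suffices to show that it has rank at least $w$. Suppose first that some $T_i$ lies on one side. The vertices $x_p$ on the other side and the corresponding $y_{i,p}$ then give a triangular matrix of order at least $w$ with ones on the diagonal. Otherwise, each $T_i$ has an edge $d_ie_i$ crossing the partition. Since $Y$ is independent, we may take $d_i\in D_i$. At least $w$ of the vertices $d_i$ lie on the same side, and $d_i$ is not adjacent to $e_j$ when $i<j$. This again gives such a triangular matrix.
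\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Let $\cl{C}$ be minimal. It is monadically dependent by Lemma~\ref{lem:dependent}. If it were not $\chi$-bounded, then by Theorem~\ref{thm:six} its $6$-colourable members would form an $\hucw$ class, and this would be a proper subclass.
\end{proof}

\section{Grid-Like Classes}\label{sec:grid}

We next show how much variety there is among the minimal classes that are generated by patterns. We give one construction and then specialize it in several ways.

\subsection{Minimal Classes from Nested Words}

Let $\Gamma_1,\Gamma_2,\ldots$ be non-empty graphs on disjoint vertex sets. We call the vertices of $\Gamma_k$ the \emph{letters of level $k$}. For each $k$, let $u_k$ be a finite word over these letters that uses all of them. We require that $\Gamma_1$ has one vertex and $u_1$ has length one. Let $Z_0$ be the empty word and, for $u_k=c_1\cdots c_n$, let
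\[
Z_k=Z_{k-1}\,c_1\,Z_{k-1}\,c_2\cdots Z_{k-1}\,c_n\,Z_{k-1}.
\]
Each $Z_k$ is a prefix of the next, so these words converge to an infinite word $\alpha=\alpha_1\alpha_2\cdots$. By induction, for every $k$ the word $\alpha$ consists of copies of $Z_k$ separated by single letters of level greater than $k$. In particular, the letter of level $1$ occupies exactly the odd positions.

Define a graph $\mathcal{P}_\alpha$ on the positive integers as follows. There is a \emph{path edge} between $i$ and $i+1$. There is a \emph{bond} between distinct $i$ and $j$ if $\alpha_i$ and $\alpha_j$ are equal, or are adjacent in one of the graphs $\Gamma_k$. Path edges join positions of opposite parity, and bonds join positions of the same parity. Let $\cl{N}_\alpha$ be the class of finite graphs isomorphic to induced subgraphs of $\mathcal{P}_\alpha$. If every $u_k$ has length one, this is the class of power graphs. Copies of $Z_k$ form the rows of a pattern, so $\cl{N}_\alpha$ is grid-like in the same sense as the known examples.

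\begin{theorem}\label{thm:nested}
If the graphs $\Gamma_k$ have bounded clique-width, then $\cl{N}_\alpha$ is a minimal $\hucw$ class.
\end{theorem}

Fix $w$ with $\rw(\Gamma_k)\le w$ for all $k$. A \emph{run} of a finite set $X$ of positions is a maximal set of consecutive integers in $X$. We say that $X$ is \emph{$k$-broken} if each run has at most one position whose letter has level greater than $k$. Let $s_k$ be the number of letters of level at most $k$.

\begin{lemma}\label{lem:broken}
If $X$ is $k$-broken, then $\rw(\mathcal{P}_\alpha[X])\le w+s_k+3$.
\end{lemma}
\begin{proof}
Call a letter \emph{high} if its level exceeds $k$, and \emph{low} otherwise. Label each run by its high letter, or by a new symbol $\bot$ if it has none. The labels that occur form an induced subgraph of the disjoint union of the graphs $\Gamma_j$ and an isolated vertex $\bot$. This graph has rank-width at most $w$.

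Split $X$ in three phases. First follow an optimal splitting of the graph of labels, keeping together all runs with the same label. Then split off these runs one at a time. Finally, split off the vertices of each run from left to right.

The matrix of each resulting cut is the sum of three matrices. The path edges contribute rank at most $2$, and the bonds between low letters contribute rank at most $s_k$. The bonds between high letters contribute rank at most $w$ in the first phase, and at most $1$ afterwards.
\end{proof}

\begin{lemma}\label{lem:avoid}
For each $H\in\cl{N}_\alpha$ there is $k$ such that every finite set $X$ inducing an $H$-free subgraph of $\mathcal{P}_\alpha$ is $k$-broken.
\end{lemma}
\begin{proof}
Choose $k$ so that $H$ embeds in the graph induced by the prefix $Z_k$. Every copy of $Z_k$ induces this same graph, and a run with two letters of level greater than $k$ contains a copy of $Z_k$.
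\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
By the two lemmas, every proper hereditary subclass has bounded rank-width. It remains to find, for each $k\ge1$, a member of rank-width at least $k$.

Take $6k|Z_k|$ disjoint copies of $Z_k$, no two of them joined by a path edge, and suppose that they induce a graph of rank-width less than $k$. Lemma~\ref{lem:balanced} gives a partition of rank less than $k$ such that each side contains the first positions of at least $2k|Z_k|$ copies.

In each copy that meets both sides, choose a path edge crossing the partition. Classify these edges by their offset in $Z_k$ and by the side containing their left end. The edges in one class give an identity matrix, as no bond joins a left end to a right end. So each class has fewer than $k$ members, and fewer than $2k|Z_k|$ copies meet both sides.

Hence each side contains a whole copy of $Z_k$. Choose one letter of each level $1,\ldots,k$, and an occurrence of it in each of these two copies. This gives an identity matrix of order $k$, a contradiction.
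\end{proof}

\subsection{The Range of the Construction}

Taking the graphs $\Gamma_k$ from a given class determines exactly which classes lie below a minimal one.

\begin{corollary}\label{cor:universal}
A hereditary class has bounded clique-width if, and only if, it is a proper subclass of a minimal $\hucw$ class.
\end{corollary}
\begin{proof}
One direction is the definition of minimality. For the other, let $\Gamma_2,\Gamma_3,\ldots$ list the non-empty members of the class up to isomorphism, padded with one-vertex graphs if necessary. For $k\ge2$, choose one occurrence of each letter of level $k$. These positions are all even, so they induce $\Gamma_k$. Now apply Theorem~\ref{thm:nested}.
\end{proof}

Cographs have bounded clique-width and unbounded linear clique-width~\cite{GW}. So a minimal class containing them is not minimal for linear clique-width.

Even with edgeless graphs $\Gamma_k$, the words $u_k$ can carry a great deal of information.

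\begin{theorem}\label{thm:wild}
Let $\cl{D}_1,\cl{D}_2,\ldots$ be monadically dependent classes, and let $f(n)$ tend to infinity. There is a well-quasi-ordered minimal $\hucw$ class that is contained in no $\cl{D}_k$, and whose speed is at least $n^{n/f(n)}$ for infinitely many $n$. In particular, such a class can have superexponential speed and unbounded twin-width.
\end{theorem}
\begin{proof}
We choose $\Gamma_k$ and $u_k$ by induction on $k\ge2$. Put $L=|Z_{k-1}|+2$. Let $\Gamma_k$ be edgeless on $v=t^3$ letters, where $t$ is to be chosen. Let $u_k$ be the concatenation of words $cd$, one for each unordered pair $\{c,d\}$ of distinct letters. To each pair there corresponds a segment $cZ_{k-1}d$ of $Z_k$, and no path edge joins two of these segments. For a set $E$ of pairs, let $G_E$ be the graph induced by the corresponding segments.

Colour each vertex of $G_E$ by its offset in its segment, a number in $[L]$. The edges between consecutive colours are exactly the path edges, so they determine the segments. Two vertices with colours in $\{1,L\}$ are adjacent exactly when they carry the same letter. Thus a transduction depending only on $L$ recovers the graph formed by the edges $E$. Since $\cl{D}_{k-1}$ is monadically dependent, for all large $t$ some $G_E$ lies outside it.

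Now consider the sets $E$ of size $e=t^4$, for which $G_E$ has $n=eL$ vertices. An isomorphism type of $G_E$ has at most $L^n$ colourings, and the coloured graph determines $E$ up to a permutation of the letters. We have $\binom v2\ge t^6/4$ and $v!\le t^{3t^3}\le4^e$. So, for large $t$, the number of isomorphism types is at least
\[
\frac{1}{v!\,L^n}\binom{\binom v2}{e}\ \ge\ \Big(\frac{t^2}{16L^L}\Big)^{e}\ \ge\ n^{e/4}\ =\ n^{n/(4L)}\ \ge\ n^{n/f(n)}.
\]
Choose $t$ large enough for both purposes. The resulting class $\cl{N}_\alpha$ is minimal by Theorem~\ref{thm:nested}.

To see that it is WQO, take a sequence $G_1,G_2,\ldots$ of its members in which $G_1$ embeds in no later graph. By Lemma~\ref{lem:avoid}, there is $k$ such that all later graphs are induced by $k$-broken sets. The \emph{type} of a run is its word, with the letter of level greater than $k$, if there is one, replaced by~$*$. Runs have length at most $2|Z_k|+1$, so the set $T$ of types is finite.

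Describe each graph by a vector in $\mathbb{N}^T$ counting its runs without $*$, together with a list of vectors in $\mathbb{N}^T$. The list has one vector for each letter of level greater than $k$ that occurs, and this vector counts the runs containing that letter. By the lemmas of Dickson and Higman~\cite{Higman}, some description is dominated by a later one. As the graphs $\Gamma_j$ are edgeless, this gives an embedding.
\end{proof}

By contrast, hereditary $2$-WQO classes have at most exponential speed~\cite{DuMT}. The theorem also shows that the monadic dependence in Theorem~\ref{thm:common} cannot be explained by any one graph parameter. If every class on which a parameter is bounded is monadically dependent, then that parameter is unbounded on some minimal class.

\section{Staggered Graphs}\label{sec:staggered}

We now leave grid-like classes and prove our main result.

\begin{theorem}\label{thm:main}
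Every graph belongs to a pattern-free minimal $\hucw$ class. Moreover, there is a pattern-free minimal $\hucw$ class of permutation graphs.
\end{theorem}

We first describe the idea. Vertices of two kinds are placed on a line, and the edges between the two kinds record their order. This forces a cut of small rank to consist of few intervals. The edges within each kind are defined by a system of nested intervals. The two systems are staggered, so that at every scale every point lies well inside an interval of one of them. A cut through a point therefore picks up rank at every scale. On the other hand, the construction is self-similar. If some graph is excluded, then at every place and scale there is a gap among the vertices of one kind, and in such a gap a cheap cut can be made.

Let $q\ge5$ be odd. A \emph{base} is a graph $F$ on $\{0,\ldots,q-1\}$ in which $0$ is adjacent to every other vertex and $q-1$ is adjacent only to $0$. For integers $j\ge0$ and $m$, we call
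\[
\big[\,mq^{-j},\ (m+1)q^{-j}\big)
\qquad\text{and}\qquad
\big[\,(m-\tfrac12)q^{-j},\ (m+\tfrac12)q^{-j}\big)
\]
an \emph{$a$-block} and a \emph{$b$-block} of \emph{level} $j$, respectively. Since $q$ is odd, each block is the union of $q$ blocks of the same kind at the next level. These are its \emph{parts}, numbered $0,\ldots,q-1$ from left to right. The real interval $U=(0,\frac12)$ lies in one block of level $0$ of each kind.

The infinite graph $\mathcal{Q}_F$ has two vertices $a_x$ and $b_x$ for each $x\in U$. We call them an $a$-vertex and a $b$-vertex, and we call $x$ their \emph{position}. The edges are as follows.
\begin{enumerate}
\item The vertices $a_x$ and $b_y$ are adjacent if, and only if, $x\le y$.
\item For $x\ne y$, let $i$ and $i'$ be the numbers of the parts containing $x$ and $y$ in the smallest $a$-block that contains both. Then $a_x$ and $a_y$ are adjacent if, and only if, $i$ and $i'$ are adjacent in $F$.
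\item Adjacency of $b_x$ and $b_y$ is defined in the same way using $b$-blocks.
\end{enumerate}
The class $\cl{Q}_F$ of \emph{staggered graphs} over $F$ consists of the finite graphs isomorphic to induced subgraphs of $\mathcal{Q}_F$. We say that a vertex lies in an interval if its position does. Two simple properties are used repeatedly.

\begin{lemma}\label{lem:rank}
Let $I$ be an interval, $X$ a finite set of vertices in $I$, and $Y$ a finite set of vertices outside $I$. Suppose that no $a$-block of level $j$ contains $a$-vertices of both $X$ and $Y$, and that no $b$-block of level $j$ contains $b$-vertices of both. Then $\rk(X,Y)\le 2(|I|q^j+2)$.
\end{lemma}
\begin{proof}
Consider two $a$-vertices of $X$ in the same $a$-block of level $j$. They have the same neighbours among the $a$-vertices of $Y$, as these lie outside the block. They have the same neighbours among the $b$-vertices of $Y$, as these lie outside $I$. The same holds with $a$ and $b$ exchanged. At most $|I|q^j+2$ blocks of level $j$ of each kind meet $I$, which gives the stated bound on the number of distinct rows.
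\end{proof}

\begin{lemma}\label{lem:robust}
For each finite induced subgraph $H$ of $\mathcal{Q}_F$ there are $\delta>0$ and disjoint open intervals $I_v\subseteq U$ of length $\delta$, for $v\in V(H)$, with the following property. If each $v$ is replaced by any vertex of the same kind in $I_v$, then all adjacencies and non-adjacencies are preserved.
\end{lemma}
\begin{proof}
Choose $j$ so that no block of level $j$ contains two distinct positions of $H$. Adjacency between vertices of the same kind is then determined by their blocks of level $j$. Blocks are open on the right. So for small $\delta$ and each position $x$ of $H$, the interval $[x,x+2\delta]$ lies in $U$ and in both blocks of level $j$ containing $x$. Assign $(x,x+\delta)$ to $a_x$ and $(x+\delta,x+2\delta)$ to $b_x$.
\end{proof}

\subsection{Staggered Graphs Have Unbounded Clique-Width}

\begin{proposition}\label{prop:unbounded}
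For every $w\ge0$, some graph in $\cl{Q}_F$ has rank-width greater than $w$.
\end{proposition}
\begin{proof}
Put
\[
s=8(w+1),\qquad K=80(s+2)q^{2w+3},\qquad N=2sK^{s+1},\qquad \eta=\frac1{2N+2}.
\]
Let $G$ be induced by the sequence of vertices
\[
a_\eta,\ b_\eta,\ a_{2\eta},\ b_{2\eta},\ \ldots,\ a_{N\eta},\ b_{N\eta}.
\]
An $a$-vertex is adjacent to a $b$-vertex exactly when it comes earlier in the sequence. Suppose that $\rw(G)\le w$. By Lemma~\ref{lem:balanced} there is a partition $(X,Y)$ with $\rk(X,Y)\le w$ and $|X|,|Y|\ge2N/3$.

\medskip\noindent\emph{The sequence changes side fewer than $s$ times.}
Each change is a pair of consecutive vertices, one of each kind. Suppose that there are $s$ changes. At least half of them have their $a$-vertex on the same side, say $X$. Taking every other one of these, we get disjoint pairs $\{a^i,b^i\}$ for $i\in[2w+2]$, listed in order, with $a^i\in X$ and $b^i\in Y$. Now $a^{2i-1}$ is adjacent to $b^{2k}$ exactly when $i\le k$. So $\rk(X,Y)\ge w+1$, a contradiction.

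\medskip\noindent\emph{There is a point with $X$ on one side and $Y$ on the other, over many scales.}
The sequence falls into at most $s$ maximal stretches, each contained in $X$ or in $Y$. So there is $h\in\{0,\ldots,s\}$ such that no stretch has its length in $[K^h,K^{h+1})$. Call a stretch \emph{long} if its length is at least $K^{h+1}$. By the choice of $N$, both $X$ and $Y$ contain long stretches. Hence there are two long stretches on opposite sides with no long stretch between them. Fewer than $sK^h$ vertices lie between these two, and we may assume that the left one is in $X$.

Let $z$ be the position of the last vertex of the left stretch, and put
\[
\rho=(s+2)K^h\eta,\qquad R=K^{h+1}\eta/4.
\]
For every multiple $x$ of $\eta$ in $[z-R,z-\rho]$, both $a_x$ and $b_x$ belong to $X$. For every multiple $x$ of $\eta$ in $[z+\rho,z+R]$, both belong to $Y$.

\medskip\noindent\emph{These scales contribute too much rank.}
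Since $R/(20q\rho)=q^{2w+2}$, there are at least $2w+2$ levels $j$ with
\[
20q\rho\le q^{-j}\le R.
\]
At level $j$, the endpoints of $a$-blocks and $b$-blocks alternate at distance $q^{-j}/2$. So, for at least one of the two blocks of level $j$ containing $z$, both endpoints are at distance at least $q^{-j}/4$ from $z$. For $w+1$ of the levels this block is of the same kind, say $a$; the other case is identical. Call these blocks $B_1\supset\cdots\supset B_{w+1}$.

Let $B_i$ have level $j$. As $q\ge5$, the point $z$ lies in neither its first nor its last part, and its distance from each of them is at least $q^{-j}/20\ge\rho$. So the first part lies in $[z-R,z-\rho]$ and the last lies in $[z+\rho,z+R]$. Both are longer than $\eta$. We can therefore choose $a$-vertices $u_i\in X$ in the first part and $v_i\in Y$ in the last part of $B_i$.

For $i<k$, the whole of $B_k$ lies in the part of $B_i$ containing $z$. Since $0$ is adjacent to all other vertices of $F$, the vertex $u_i$ is adjacent to $v_k$ whenever $i\le k$. Since $q-1$ is adjacent only to $0$, the vertex $u_i$ is not adjacent to $v_k$ when $i>k$. Thus $\rk(X,Y)\ge w+1$, a contradiction.
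\end{proof}

\subsection{Minimality of Staggered Graphs}

Let $G$ be a finite induced subgraph of $\mathcal{Q}_F$. A \emph{gap} of $G$ is an open interval that contains no $a$-vertex of $G$ or contains no $b$-vertex of $G$.

\begin{lemma}\label{lem:gaps}
For each $H\in\cl{Q}_F$ there is $\varepsilon>0$ such that, whenever $G$ is $H$-free, every interval $I\subseteq U$ of positive length contains a gap of $G$ of length at least $\varepsilon|I|$.
\end{lemma}
\begin{proof}
Take $\delta$ and the intervals $I_v$ from Lemma~\ref{lem:robust}, and put $\varepsilon=\delta/(3q)$. Choose $j$ with $q^{-j}\le|I|/3<q^{1-j}$. Then $I$ contains an $a$-block $[mq^{-j},(m+1)q^{-j})$. The map $\varphi(x)=(m+x)q^{-j}$ sends $U$ into $I$. It preserves order, and it sends each block of level $i$ to a block of the same kind of level $i+j$. So it induces an embedding of $\mathcal{Q}_F$ in itself.

If every interval $\varphi(I_v)$ contained a vertex of $G$ of the same kind as $v$, these vertices would induce $H$. Hence some $\varphi(I_v)$ is a gap. Its length is $\delta q^{-j}\ge\varepsilon|I|$.
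\end{proof}

\begin{proposition}\label{prop:minimal}
For each $H\in\cl{Q}_F$, the $H$-free graphs in $\cl{Q}_F$ have bounded rank-width.
\end{proposition}
\begin{proof}
Let $G$ be $H$-free and let $\varepsilon$ be given by Lemma~\ref{lem:gaps}. Starting with $U$, we repeatedly divide an interval $I$ as follows. Take a gap $J$ in the middle third of $I$ with $|J|\ge\varepsilon|I|/3$, and choose $j$ with $q^{-j}<|J|\le q^{1-j}$. Then $J$ contains endpoints of blocks of level $j$ of both kinds. If $J$ contains no $b$-vertex of $G$, let $z\in J$ be an endpoint of an $a$-block of level $j$. Otherwise $J$ contains no $a$-vertex, and we let $z\in J$ be an endpoint of a $b$-block of level $j$. Divide $I$ into $I\cap(-\infty,z)$ and $I\cap[z,\infty)$.

We claim that no block of level $j$ contains vertices of $G$ of its own kind in both $(-\infty,z)$ and $[z,\infty)$. For one kind this holds because $z$ is an endpoint. For the other kind, two such vertices would lie on opposite sides of $J$, and $J$ contains an endpoint of that kind.

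Let $I'\subseteq I$ be any interval obtained at this or a later stage that has $z$ as an endpoint. By the claim and Lemma~\ref{lem:rank}, the rank between the vertices of $G$ in $I'$ and all vertices of $G$ on the other side of $z$ is at most
\[
2(|I|q^j+2)\le 2(3q/\varepsilon+2).
\]
Each endpoint of an interval in the process is either such a point $z$ or an endpoint of $U$. So the set of vertices in any of the intervals has cut-rank at most $4(3q/\varepsilon+2)$.

Each division multiplies lengths by at most $2/3$. After finitely many rounds, every interval therefore contains at most two vertices of $G$, and we split these into singletons. Omitting divisions in which one side has no vertex, we obtain a splitting of $G$. Thus $\rw(G)\le4(3q/\varepsilon+2)$.
\end{proof}

\subsection{Absence of Patterns}

We first deal with patterns that use only one kind of vertex.

\begin{lemma}\label{lem:onekind}
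There are $m_0$ and $r_0$ such that no $(m_0,r_0)$-pattern in $\mathcal{Q}_F$ has all its vertices of one kind.
\end{lemma}
\begin{proof}
The finite graphs induced by vertices of one kind form a hereditary class. By Proposition~\ref{prop:2wqo}, it suffices to show that this class is $2$-WQO.

Represent a labelled member by an ordered tree. The leaves are the vertices, with their labels. The internal nodes are the blocks of the relevant kind in which at least two parts are occupied, each labelled by the set of numbers of its occupied parts. There are finitely many labels. By Kruskal's theorem~\cite{Kruskal}, in any infinite sequence of such trees one embeds in a later one, preserving labels, left-to-right order and least common ancestors. Nodes with equal labels have equally many children, so the embedding maps the $i$th subtree of a node into the $i$th subtree of its image. It therefore induces an embedding of the labelled graphs.
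\end{proof}

The other ingredient is that most rows of a pattern cannot move far from one layer to the next. For a closed interval $I$ and $\lambda\ge1$, let $\lambda I$ be the closed interval with the same midpoint and length $\lambda|I|$.

\begin{lemma}\label{lem:local}
Let $L$ and $L'$ be consecutive layers, in either order, of a pattern in $\mathcal{Q}_F$, and let $I$ be a closed interval with $0<|I|<1$. At most $2q+5$ rows have their vertex of $L$ in $I$ and their vertex of $L'$ outside $3I$.
\end{lemma}
\begin{proof}
Choose $j$ with $q^{-j}\le|I|<q^{1-j}$. Every block of level $j$ that meets $I$ lies in $3I$. By Lemma~\ref{lem:rank}, the rank between vertices in $I$ and vertices outside $3I$ is at most $2q+4$. But $t$ rows as in the statement give rank at least $t-1$.
\end{proof}

\begin{proposition}\label{prop:free}
The class $\cl{Q}_F$ is pattern-free.
\end{proposition}
\begin{proof}
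Take $m_0$ and $r_0$ from Lemma~\ref{lem:onekind}, and put
\[
r=8r_0,\qquad m=\max\{m_0,\ 2\cdot3^r(r(2q+5)+1)\}.
\]
Suppose that $\mathcal{Q}_F$ contains a $(2^rm,r)$-pattern. By Lemma~\ref{lem:robust} we may assume that its vertices have distinct positions. Keep $m$ rows that have the same sequence of kinds, so that each layer is of one kind.

No $r_0$ consecutive layers are of the same kind. So the kind changes at least seven times as we go through the layers. The first, fourth and seventh changes give three pairs $(A_i,B_i)$ of consecutive layers, where $A_i$ consists of $a$-vertices and $B_i$ of $b$-vertices. Layers from different pairs are not consecutive.

The \emph{span} of a layer is the smallest closed interval containing its vertices. Between $A_i$ and $B_i$ there is both an edge and a non-edge, so their spans have a common point $c_i$. Renumber the pairs so that $c_1\le c_2\le c_3$. For $i\ne k$ there are all possible edges or none between $A_i$ and $B_k$, so their spans are disjoint. Hence $B_1$ lies entirely to the left of $A_2$, and $B_3$ lies entirely to its right. If $D$ is the length of the span of $A_2$, then $0<D<1$, and every vertex of $B_1$ is at distance more than $D$ on the line from every vertex of $B_3$.

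Divide the span of $A_2$ into $2\cdot3^r$ closed intervals of equal length. One of them, $I$, contains more than $r(2q+5)$ vertices of $A_2$. Follow their rows from $A_2$ to any other layer, one layer at a time. At each step, triple the interval and discard the rows whose next vertex lies outside it. By Lemma~\ref{lem:local}, at most $2q+5$ rows are discarded at each step, so some row survives. Thus every layer has a vertex in $3^rI$. This interval has length $D/2$, so it cannot meet both $B_1$ and $B_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:unbounded}, \ref{prop:minimal} and~\ref{prop:free}, the class $\cl{Q}_F$ is a pattern-free minimal $\hucw$ class for every base $F$. It contains $F$: take one $a$-vertex in each part of the block $[1/q,2/q)$. Every graph is an induced subgraph of a base, so the first statement follows.

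For the second, let $F$ be the star on $\{0,\ldots,4\}$ with centre $0$. We define two linear orders on the vertices of $\mathcal{Q}_F$. The first is by position, with $a_x$ before $b_x$. In the second, all $b$-vertices precede all $a$-vertices. Two vertices of the same kind are compared by their parts in the smallest block of that kind containing both, with the parts taken in the order $1,2,3,4,0$. Two vertices are adjacent exactly when the orders disagree on them. So every member of $\cl{Q}_F$ is a permutation graph.
\end{proof}

\section{Conclusion}

The minimal $\hucw$ classes found so far suggested that minimality forces a grid-like structure. We have shown that it does not. In the staggered graphs, large clique-width comes from the interaction of two systems of nested intervals over many scales, and no large pattern is present. Even among the grid-like minimal classes, every class of bounded clique-width occurs as a subclass, and twin-width need not be bounded. A classification of the kind sought in~\cite{DS} would have to accommodate all of this. What remains true in general is that minimal classes are monadically dependent and $\chi$-bounded.

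A classification may still be possible under further assumptions. The staggered graphs contain arbitrarily large half graphs, and we do not know whether every minimal class without large half graphs is generated by patterns. The same question can be asked of the classes that are minimal for both clique-width and linear clique-width. Finally, we do not know whether a pattern-free minimal class can be defined by finitely many forbidden induced subgraphs.

\end{document}
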